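\documentstyle[prl,aps]{revtex}

\begin{document}
\title{How large can exchange be at constant density?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exchange hole of a Slater determinant has a fixed sign both in real space and
in Fourier space. From this we prove that
$-E_x\le 1.0275\,N^{2/3}(\int\rho^2)^{1/3}$ for every determinant of $N$ electrons.
The constant is within 0.33\% of the best possible one, for each $N$. At constant
density the exchange energy can therefore exceed the Kohn-Sham value by at most
10.5\%, where the best earlier limit was 17.3\%, and an explicit determinant
exceeds it by more than 5\%. The same limit holds for non-constant densities when
a gradient term is added. The conjectured tight bound on exchange follows, for
all $N$, for densities that are flat or slowly varying.
\end{abstract}

Electrons of equal spin avoid each other because of the Pauli principle. In a
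Slater determinant this is described by the exchange hole, which removes all
equal-spin density at the position of an electron and holds one unit of charge.
The energy $E_x$ of the attraction between the electrons and their holes is
usually compared with a local expression,
\begin{equation}
-E_x=C\int\rho^{4/3}d^3x ,
\label{eq:C}
\end{equation}
where $\rho$ is the density and Hartree atomic units are used. Plane waves of one
spin give $C_D=\frac34(6/\pi)^{1/3}=0.9305$ \cite{dirac}. Without spin
polarization there is an extra factor $2^{-1/3}$, and one obtains the Kohn-Sham
(KS) potential of the local density approximation (LDA) \cite{ks}. The hole can
also be modelled by a two-body Schr\"odinger equation \cite{over,jarl}. In this
way Jarlborg \cite{jarl} derived the equal-spin hole at constant density from a
boundary condition, with no determinant. His potential is about 12\% stronger
than that of KS when the hole is cut off at a finite radius, and about 6\%
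stronger when the tail is extended. He left the long-range part of the hole and
non-constant densities for future work.

This dependence on the tail raises the question of which values of $C$ are
possible at all. For one electron the largest is $C_1\approx1.091817$
\cite{gbh,lo}. Perdew, Ruzsinszky, Sun and Burke conjectured that $C\le C_1$ for
any number of electrons \cite{prsb}, and the SCAN functional is built on this
assumption \cite{scan}. Lewin, Lieb and Seiringer proved $C\le1.2490$ for all
determinants and $C\le1.2090$ at constant density \cite{lls}. Li lowered the
general constant to 1.2097 \cite{li1}, and recently to 1.091840 by a
computer-assisted proof \cite{li2}. To our knowledge the last number is also the
best one known at constant density. No constant that is valid for all densities
can be smaller than $C_1$.

In this work we go well below $C_1$ for constant and slowly varying densities.
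The main result is that every determinant of $N$ electrons, with any spin
structure, obeys
\begin{equation}
-E_x\le\kappa\,N^{2/3}\Big(\int\rho^2d^3x\Big)^{1/3},\qquad \kappa<1.0275,
\label{eq:main}
\end{equation}
with $\kappa$ given in closed form in eq.~(\ref{eq:kappa}). For no $N$ can
$\kappa$ be replaced by a number below $\kappa_0=\frac32\pi^{-1/3}=1.02417\ldots$
Like ref.~\cite{li2}, we use the sign of the hole together with the sign of its
Fourier transform. Combining two such conditions by Poisson summation is an idea
known from the theory of sphere packing \cite{ce}. The new steps are a sum rule
for the exchange energy and an average over its period which disposes of the
tail, whatever its shape. All decimal numbers derived below are values of
explicit formulas.

Let $\psi_i({\bf x},\sigma)$ be the occupied spin orbitals, and put
\begin{equation}
|\gamma({\bf x},{\bf x}')|^2=\sum_{\sigma,\sigma'}
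\Big|\sum_i\psi_i({\bf x},\sigma)\psi_i^*({\bf x}',\sigma')\Big|^2,\qquad
X=-E_x=\frac12\int\!\!\int
\frac{|\gamma({\bf x},{\bf x}')|^2}{|{\bf x}-{\bf x}'|}\,d^3x\,d^3x' .
\label{eq:X}
\end{equation}
The Cauchy-Schwarz inequality and orthonormality give, respectively,
\begin{equation}
|\gamma({\bf x},{\bf x}')|^2\le\rho({\bf x})\rho({\bf x}'),\qquad
\int|\gamma({\bf x},{\bf x}')|^2d^3x'=\rho({\bf x}).
\label{eq:basic}
\end{equation}
Let $h(r)\ge0$ be the mean of $\int|\gamma({\bf x}+{\bf r},{\bf x})|^2d^3x$ over
the directions of ${\bf r}$. This is the depth of the hole at distance $r$,
summed over the electrons. Its central value, charge and energy are
\begin{equation}
P=h(0)\le\int\rho^2d^3x,\qquad M=4\pi\int_0^\infty r^2h\,dr,\qquad
X=2\pi\int_0^\infty rh\,dr .
\label{eq:PMX}
\end{equation}
A determinant has $M=N$. For later use we allow any finite set of functions
$\psi_i$, not necessarily orthonormal, for which
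$\rho=\sum_{i,\sigma}|\psi_i|^2$ and $\rho^2$ are integrable. Then
$M=\sum_{i,j}|\langle\psi_i|\psi_j\rangle|^2$ is still finite.

The second sign condition comes from the overlap densities
$n_{ij}=\sum_\sigma\psi_i\psi_j^*$, which satisfy $|n_{ij}|\le\rho$. Since
$|\gamma({\bf x},{\bf x}')|^2=\sum_{i,j}n_{ij}({\bf x})n_{ij}^*({\bf x}')$, the
three-dimensional Fourier transform $S(k)$ of $h$ is the angular mean of
$\sum_{i,j}|\hat n_{ij}({\bf k})|^2$. Hence
\begin{equation}
S(k)=\frac{4\pi}{k}\int_0^\infty rh(r)\sin kr\,dr\ \ge0,\qquad
rh(r)=\frac1{2\pi^2}\int_0^\infty kS(k)\sin kr\,dk ,
\label{eq:S}
\end{equation}
with $S(0)=M$ and, by Plancherel's theorem, $\int_0^\infty k^2S\,dk=2\pi^2P$.
Define on the whole real line
\begin{equation}
u(z)=z\,h(|z|),\qquad v(z)=\int_{|z|}^\infty u(r)\,dr\ \ge0 .
\end{equation}
By eq.~(\ref{eq:S}) the derivative $u'$ is bounded and continuous, with
$u'(0)=P$. The function $v$ is even, with $v'=-u$ and $v(0)=X/2\pi$. A partial
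integration shows that its one-dimensional Fourier transform is $S(|k|)/2\pi$.

A technical point concerns large $r$. If $h$ is replaced by $he^{-\epsilon r^2}$,
then $S$ is convolved with a normalized Gaussian. Both sign conditions and the
value of $P$ are preserved, while $M$ and $X$ increase to their original values
as $\epsilon\to0$. It is therefore enough to prove an inequality between $X$, $M$
and $P$ for the damped hole. We assume from now on that $u$, $u'$ and $v$ have
Gaussian decay, so that the sums over $j$ below converge uniformly.

First, we derive the sum rule. For any $L>0$ the function
$V(z)=\sum_{j=-\infty}^{\infty}v(z+jL)$ has period $L$ and Fourier coefficients
$c_n=S(2\pi|n|/L)/(2\pi L)$. Both $V$ and $-V''$ are continuous and have
non-negative Fourier coefficients. By Fej\'er's theorem their values at $z=0$
are the sums of these coefficients, so that
\begin{equation}
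V(0)+\frac{L^2}{4\pi^2}V''(0)=\sum_{n=-\infty}^{\infty}(1-n^2)\,c_n .
\end{equation}
We separate the terms $j=0$ and $n=0$ and multiply by $2\pi$. The result is
\begin{equation}
X=\frac{L^2P}{2\pi}+\frac ML
-\frac2L\sum_{n\ge2}(n^2-1)\,S\Big(\frac{2\pi n}{L}\Big)
+4\pi\sum_{j\ge1}\Big[\frac{L^2}{4\pi^2}u'(jL)-v(jL)\Big].
\label{eq:sum}
\end{equation}
The terms with $S$ and $v$ can only lower the right-hand side. The first two
terms have their minimum $\kappa_0M^{2/3}P^{1/3}$ at $L_*=(\pi M/P)^{1/3}$. If
$rh(r)$ is non-increasing for $r\ge L_*$, the same is true after damping, and
all $u'(jL_*)\le0$. Therefore
\begin{equation}
X\le\kappa_0M^{2/3}P^{1/3}\qquad
\mbox{if $rh(r)$ is non-increasing for $r\ge L_*$.}
\label{eq:mono}
\end{equation}

Equality is reached here for every $N$. Take one electron with
$\rho=\sin(\pi r/R)/(4R^2r)$ for $r<R$ and $\rho=0$ outside, the polytrope of
index one. It has $\int\rho^2=\pi/(8R^3)$. Its electrostatic potential inside
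the sphere is $1/R+4R^2\rho/\pi$, so $X=3/(4R)$. A determinant of $N$ such
orbitals with disjoint supports has
\begin{equation}
M=N,\qquad P=\int\rho^2=\frac{N\pi}{8R^3},\qquad
X=\frac{3N}{4R}=\kappa_0N^{2/3}P^{1/3},
\label{eq:poly}
\end{equation}
and its hole vanishes beyond $L_*=2R$. This proves the lower limit stated after
eq.~(\ref{eq:main}).

Secondly, we treat an arbitrary hole. It may oscillate, as it does for free
electrons, and then the slopes $u'(jL)$ can be positive. We put $L=L_0t$ and
average eq.~(\ref{eq:sum}) over $t$. Let $f$ be the solution of
\begin{equation}
t^2f''+4\pi^2f=0,\qquad f(1)=1,\qquad f'(1)=0 .
\label{eq:ode}
\end{equation}
With $\omega=(4\pi^2-\frac14)^{1/2}$ one has
\begin{equation}
f(t)=\sqrt t\,\Big[\cos(\omega\ln t)-\frac{\sin(\omega\ln t)}{2\omega}\Big],
\qquad f'(t)=-\frac{4\pi^2}{\omega\sqrt t}\sin(\omega\ln t).
\end{equation}
At the first zero $b>1$ of $f$ the cosine equals $1/(4\pi)$ and the sine equals
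$\omega/(2\pi)$. Thus
\begin{equation}
b=\exp\Big(\frac1\omega\arccos\frac1{4\pi}\Big),\qquad
f'(b)=-\frac{2\pi}{\sqrt b},
\label{eq:b}
\end{equation}
and $f\ge0$, $f'\le0$ on $[1,b]$. As weight on this interval we take
$w=4\pi^2f/t^2=-f''\ge0$. The weighted integral of the $j$th square bracket in
eq.~(\ref{eq:sum}) is, after one partial integration in each term,
\begin{eqnarray}
&&\int_1^b\big[L_0^2f(t)\,u'(jL_0t)+f''(t)\,v(jL_0t)\big]dt\nonumber\\
&&\qquad=-\frac{L_0}{j}\,u(jL_0)+f'(b)\,v(jL_0b)
+\Big(j-\frac1j\Big)L_0\int_1^bf'(t)\,u(jL_0t)\,dt .
\label{eq:tail}
\end{eqnarray}
None of the three terms on the right is positive, because $u\ge0$, $v\ge0$ and
$f'\le0$. A single weight thus removes all $j$ at once. With
$m_p=\int_1^bt^pw\,dt$ we are left with
\begin{equation}
m_0X\le m_2\frac{L_0^2P}{2\pi}+m_{-1}\frac M{L_0}\qquad\mbox{for all }L_0>0 .
\label{eq:lin}
\end{equation}

The moments follow from eq.~(\ref{eq:ode}). Clearly $m_0=-f'(b)$, and two
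partial integrations give
\begin{eqnarray}
m_2&=&-\big[t^2f'-2tf\big]_1^b-2\int_1^bf\,dt
=2\pi b^{3/2}-2-\frac{m_2}{2\pi^2},\nonumber\\
m_{-1}&=&-\Big[\frac{f'}t+\frac f{t^2}\Big]_1^b-2\int_1^b\frac{f}{t^3}\,dt
=2\pi b^{-3/2}+1-\frac{m_{-1}}{2\pi^2}.
\end{eqnarray}
Minimizing eq.~(\ref{eq:lin}) over $L_0$ and removing the damping, we obtain
\begin{equation}
X\le\kappa\,M^{2/3}P^{1/3},
\label{eq:gen}
\end{equation}
where, with $B=b^{3/2}$,
\begin{equation}
\kappa=\kappa_0\frac{(m_2m_{-1}^2)^{1/3}}{m_0}
=\frac{3}{4\pi^2+2}\Big[\frac{2\pi^2(\pi B-1)(2\pi+B)^2}{B}\Big]^{1/3}.
\label{eq:kappa}
\end{equation}
The values are $\omega=6.263259$, $\ln b=0.238076$, $B=1.429200$ and
$\kappa=1.02749$, so that $\kappa/\kappa_0<1.0033$. Together with
eq.~(\ref{eq:PMX}) this proves eq.~(\ref{eq:main}). Only the two sign conditions
were used, so eq.~(\ref{eq:gen}) also holds for any model hole that satisfies
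them. By eq.~(\ref{eq:poly}), no argument based on these conditions alone can
give less than $\kappa_0$.

We now turn to constant density. Let $C_0$ be the supremum of
$X/(N\rho_0^{1/3})$ over all determinants with $\rho\le\rho_0$. When
$\rho=\rho_0$ throughout the occupied volume, this ratio is the $C$ of
eq.~(\ref{eq:C}). Since $\int\rho^2\le N\rho_0$, we have $C_0\le\kappa$.

For a limit from the other side we stack layers of thickness $d$ and fill the
lowest Landau level in each, using its well-known Gaussian hole \cite{jan}. With
$\zeta=x_1+ix_2$, the orbitals of one layer are
\begin{equation}
d^{-1/2}\phi_m(\zeta),\qquad
\phi_m=\Big(\frac{\pi^m}{m!}\Big)^{1/2}\zeta^me^{-\pi|\zeta|^2/2},\qquad
m=0,\ldots,Q-1,
\end{equation}
inside that layer and zero outside. They are orthonormal, and all are given the
same spin. Let $\Gamma_Q(\zeta,\zeta')=\sum_{m<Q}\phi_m(\zeta)\phi_m^*(\zeta')$,
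so that $|\Gamma_\infty|^2=e^{-\pi|\zeta-\zeta'|^2}$. The diagonal
$\Gamma_Q(\zeta,\zeta)$ is the probability that a Poisson variable of mean
$\pi|\zeta|^2$ is less than $Q$. Hence $\rho\le\rho_0=1/d$. For $\zeta$ in the
disc $\pi|\zeta|^2\le(1-\epsilon)Q$ and any $\zeta'$, the inequalities of
Cauchy-Schwarz and Chebyshev give
\begin{equation}
|\Gamma_\infty(\zeta,\zeta')-\Gamma_Q(\zeta,\zeta')|^2
\le1-\Gamma_Q(\zeta,\zeta)\le\frac1{\epsilon^2Q}.
\end{equation}
The density thus tends to $\rho_0$, except in a surface region that holds a
vanishing fraction of the electrons. The integrand in eq.~(\ref{eq:X}) is
non-negative, so $X$ is bounded below by the part with $\zeta$ in the disc and
$|\zeta-\zeta'|<R$. Letting first $Q\to\infty$, and then $R\to\infty$ and
$\epsilon\to0$, we find
\begin{equation}
\liminf_{Q\to\infty}\frac XN\ \ge\ \frac1d\int_0^d\Big(1-\frac zd\Big)
\int_0^\infty\frac{2\pi s\,e^{-\pi s^2}}{\sqrt{s^2+z^2}}\,ds\,dz .
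\end{equation}
The inner integral is $\pi e^{\pi z^2}{\rm erfc}(\sqrt\pi z)
=\pi\sum_{n\ge0}(-\sqrt\pi z)^n/(n/2)!$. With $\beta=\sqrt\pi d$ it follows that
\begin{equation}
C_0\ge\pi^{5/6}\beta^{1/3}\sum_{n\ge0}\frac{(-\beta)^n}{(n+1)(n+2)\,(n/2)!}.
\end{equation}
For $\beta=3/2$ the terms alternate and decrease in size. The first eight pairs
are $0.217905$, $0.060557$, $0.029971$, $0.013499$, $0.005188$, $0.001714$,
$0.000495$ and $0.000127$, so the sum exceeds $0.3294$. The two limits together
are
\begin{equation}
0.9788<C_0<1.0275,\qquad\mbox{and hence}\qquad 1.051<C_0/C_D<1.105 .
\label{eq:window}
\end{equation}
The upper limit for $C_0/C_D$ was 1.299 in ref.~\cite{lls} and 1.173 in
ref.~\cite{li2}.

The spin dependence is contained in $P$. For collinear spins
$P=\int(\rho_\uparrow^2+\rho_\downarrow^2)$, so an unpolarized density gains the
factor $2^{-1/3}$ in eq.~(\ref{eq:main}). Plane waves gain the same factor, and
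so do the layers above when each orbital is doubly occupied. The ratios in
eq.~(\ref{eq:window}) are therefore unchanged. An energy of the form
(\ref{eq:C}) then corresponds to the local potential
$\mu=-\alpha\rho^{1/3}$ (Ryd) with $\alpha=\frac83\,2^{-1/3}C$, and the largest
prefactor that determinants of constant bulk density can give satisfies
\begin{equation}
2.07<\alpha_{\max}<2.175 .
\label{eq:alpha}
\end{equation}
The KS value is 1.969, and ref.~\cite{li2} gives $\alpha_{\max}<2.311$. The 12\%
excess found in ref.~\cite{jarl} for the truncated hole at zero coupling is
allowed by the earlier bounds. By eq.~(\ref{eq:alpha}) it cannot be the exchange
of any determinant of constant density. The final prefactor of that work, 2.1,
is not excluded.

For a non-constant density, eq.~(\ref{eq:main}) already gives the conjectured
bound $C\le C_1$, for any $N$, whenever
\begin{equation}
N^2\int\rho^2\le1.199\,\Big(\int\rho^{4/3}\Big)^3,
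\label{eq:flat}
\end{equation}
because $(C_1/\kappa)^3>1.199$. A simple sufficient condition is that the
non-zero values of $\rho$ differ by at most a factor of four. To see this we use
the inequality between the geometric and arithmetic means,
\begin{equation}
M^{2/3}P^{1/3}\le\frac{2\tau}{3}M+\frac{P}{3\tau^2}\qquad(\tau>0),
\label{eq:am}
\end{equation}
with $N$ and $\int\rho^2$ in place of $M$ and $P$. The right-hand side is then
$\int\rho^{4/3}g(\rho^{1/3}/\tau)$, where $g(y)=2/(3y)+y^2/3$. One can choose
$\tau$ so that $0.78\le y\le1.24$ wherever $\rho>0$. The convex function $g$ is
below 1.058 at both ends of this interval. This gives eq.~(\ref{eq:flat}), and
in fact $C<1.088$.

A density that covers a wider range can be divided into narrow ranges, at the
price of a gradient term. Terms of this kind are known for the full indirect
Coulomb energy \cite{grad}. We show that every determinant obeys, for all
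$\delta>0$ and $\lambda>0$,
\begin{equation}
-E_x\le\big(\kappa e^{\delta^2}+\lambda\big)\int\rho^{4/3}d^3x
+\frac{\pi A}{12\lambda^3}\int|\nabla\rho|\,d^3x,\qquad
A=1+\frac1{6\sqrt2\,\delta}.
\label{eq:grad}
\end{equation}
Both integrals may be assumed finite. For real $s$ put
\begin{equation}
\chi_s({\bf x})=(2\pi\delta^2)^{-1/4}
\exp\Big[-\frac{(s-\frac13\ln\rho({\bf x}))^2}{4\delta^2}\Big],
\end{equation}
with $\chi_s=0$ where $\rho=0$. The functions $\chi_s^{1/2}\psi_i$ have the
bounded and integrable density $\chi_s\rho$, so eq.~(\ref{eq:gen}) applies to
them. Their kernel is $\chi_s\chi_s'|\gamma|^2$, where a prime now denotes the
value at ${\bf x}'$. By eq.~(\ref{eq:basic}) and
$2\chi_s\chi_s'\le\chi_s^2+\chi_s'^2$, they have $M\le\int\chi_s^2\rho$ and
$P\le\int\chi_s^2\rho^2$. We use eq.~(\ref{eq:am}) with $\tau=e^{s+\delta^2/2}$
and integrate over $s$. All these integrals are Gaussian, and with
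$r=|{\bf x}-{\bf x}'|$ the result is
\begin{equation}
\frac12\int\!\!\int K\,\frac{|\gamma|^2}{r}\le\kappa e^{\delta^2}\int\rho^{4/3},
\qquad K=\int\chi_s\chi_s'\,ds=e^{-(\eta/\eta_0)^2},
\label{eq:K}
\end{equation}
where $\eta=|\ln(\rho/\rho')|$ and $\eta_0=6\sqrt2\,\delta$. Pairs with
$\rho\rho'=0$ have $\gamma=0$ and can be left out.

It remains to estimate the part of $X$ with the factor $1-K$. Let $\rho_>$ and
$\rho_<$ be the larger and the smaller of $\rho$ and $\rho'$, and write
$1/r\le\lambda\rho_>^{1/3}+(1/r-\lambda\rho_>^{1/3})_+$, where $(\ )_+$ is the
positive part. Since $\rho_>^{1/3}\le\rho^{1/3}+\rho'^{1/3}$, the first term
contributes at most $\lambda\int\rho^{4/3}$, by eq.~(\ref{eq:basic}). For the
second term we note that
\begin{equation}
1-K\le\min(1,\eta/\eta_0)\le\frac{A\eta}{1+\eta}\le A(1-e^{-\eta})
=A\,\frac{\rho_>-\rho_<}{\rho_>}.
\end{equation}
With $|\gamma|^2\le\rho_>\rho_<$ this gives
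\begin{equation}
(1-K)|\gamma|^2\Big(\frac1r-\lambda\rho_>^{1/3}\Big)_+
\le A\int_{\rho_<}^{\rho_>}\nu\Big(\frac1r-\lambda\nu^{1/3}\Big)_+d\nu .
\end{equation}
A level $\nu$ lies in $[\rho_<,\rho_>)$ when exactly one of the points
${\bf x}$ and ${\bf x}'={\bf x}+{\bf r}$ belongs to the set $\{\rho>\nu\}$. For
fixed ${\bf r}$ the volume of such ${\bf x}$ is at most the integral of
$|{\bf r}\cdot{\bf n}|$ over the boundary of this set, with ${\bf n}$ the unit
normal. Its mean over the directions of ${\bf r}$ is therefore at most
$r\Sigma(\nu)/2$, where $\Sigma(\nu)$ is the perimeter of the set. The coarea
formula states that $\int_0^\infty\Sigma\,d\nu=\int|\nabla\rho|$ \cite{afp}.
The second term thus contributes at most
\begin{equation}
\frac A2\int_0^\infty d\nu\,\nu\,\Sigma(\nu)\int_0^\infty2\pi r^3
\Big(\frac1r-\lambda\nu^{1/3}\Big)_+dr
=\frac{\pi A}{12\lambda^3}\int|\nabla\rho|\,d^3x .
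\end{equation}
Adding the two contributions to eq.~(\ref{eq:K}) proves eq.~(\ref{eq:grad}).

For a slowly varying density $\rho({\bf x}/\Lambda)$ the first integral in
eq.~(\ref{eq:grad}) grows as $\Lambda^3$ and the second as $\Lambda^2$. Letting
$\Lambda\to\infty$, and then $\delta,\lambda\to0$, gives $\limsup C\le\kappa$.
This holds for every profile for which the two integrals are finite, and for
every choice of orbitals. The coefficient of the gradient term has not been
optimized, and it is too large to be useful for atoms. For strongly peaked
densities the bound of ref.~\cite{li2} remains the better one, and the
conjecture $C\le C_1$ for arbitrary densities is not settled here. We have also
not determined $C_0$ within the limits (\ref{eq:window}), or whether $\kappa_0$
can replace $\kappa$ in eq.~(\ref{eq:main}).

In conclusion, the signs of the hole and of its Fourier transform limit the
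exchange energy without any assumption about the tail. The resulting inequality
holds for all determinants, and its constant is optimal to within 0.33\%. At
constant density it lowers the largest allowed excess over the LDA from 17.3\%
to 10.5\%, and more than 5\% can be realized. The one-electron constant is thus
not the relevant limit for flat or slowly varying densities, and they cannot
provide a counterexample to the conjectured bound.

\end{document}
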